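\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[]{Free Boundary Minimal Solid Tori in the Unit Ball With Arbitrarily Large Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct embedded free boundary minimal solid tori of arbitrarily large volume in the unit ball $B^4$. Hence the bound of Fraser and Li on area in terms of topology fails in the first dimension beyond their theorem, and fixing the diffeomorphism type does not give compactness even in the sense of varifolds.

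The solid tori belong to a larger family. For all positive integers $a,b$, and all coprime $p,q$ with $p+q$ large, we find an embedded free boundary minimal hypersurface in $B^4$ which is Seifert fibered over the disk, with $a$ fibers of order $p$ and $b$ fibers of order $q$. As $p+q\to\infty$, these converge to a pair of $O(2)\times O(2)$-invariant solid tori with multiplicities $a$ and $b$.
\end{abstract}

\section{Introduction}

Much is now known about embedded free boundary minimal surfaces in the unit ball $B^3$. Every compact orientable surface with boundary occurs \cite{KKMS}, and the only annulus is the critical catenoid \cite{PZ}. In this dimension topology controls geometry. Following work of Choi and Wang \cite{CW} and Choi and Schoen \cite{CS} on closed surfaces, Fraser and Li \cite{FL} proved that a surface of genus $g$ with $k$ boundary components has area at most $2\pi(g+k)$. They deduced that the surfaces of a given topological type form a smoothly compact set. Surfaces of large area exist \cite{CSW3}, but their topology is necessarily complicated.

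Freidin, Gulian and McGrath \cite{FGM} showed that smooth compactness fails in $B^n$ for $4\leq n\leq 7$. In $B^4$ they found a sequence $\Sigma_{2,2,k}$ of $O(2)\times O(2)$-invariant solid tori converging to the cone over the Clifford torus, much as Hsiang's hyperspheres \cite{H} degenerate in $S^4$. Carlotto, Schulz and Wiygul \cite{CSW2} proved that the Morse indices of these solid tori diverge. The degeneration is nevertheless mild: the volumes are bounded, and the convergence is smooth, with multiplicity one, away from a point. This leaves open whether the underlying estimate of Fraser and Li survives, that is, whether topology bounds volume. Such a bound would give compactness in the sense of varifolds. We show that there is no such bound, even for solid tori.

\begin{theorem}\label{thm: volume}
There is a sequence $\{\Sigma_a\}_{a\in\N}$ of embedded free boundary minimal hypersurfaces in $B^4$, each diffeomorphic to $B^2\times S^1$, whose volumes tend to infinity. Moreover, $\frac1a\Sigma_a$ converges as a varifold to $\Sigma_{2,2,1}$, the first of the solid tori of \cite{FGM}.
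\end{theorem}

We know of no earlier sequence of embedded free boundary minimal hypersurfaces with fixed topology and unbounded volume in a Euclidean ball of any dimension. Theorem \ref{thm: volume} comes from a more general construction. For coprime positive integers $p,q$, let $G_{p,q}$ be the circle acting on $\R^4=\C^2$ by
\[ (z_1,z_2)\mapsto (e^{ips}z_1,e^{iqs}z_2),\qquad s\in\R/2\pi\Z. \]

\begin{theorem}\label{thm: construct}
Let $a,b$ be positive integers. There are $O(2)\times O(2)$-invariant minimal solid tori $\Gamma^-,\Gamma^+\subset B^4$, with a common boundary in $S^3$, for which the following holds. Whenever $p,q$ are coprime and $p+q$ is sufficiently large, there is a $G_{p,q}$-invariant embedded free boundary minimal hypersurface $\Sigma_{a,b}^{p,q}\subset B^4$ with these properties.
\begin{enumerate}
\item Its orbit space is a disk. The action is free except on $a$ orbits with isotropy $\Z_p$ and $b$ orbits with isotropy $\Z_q$.
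\item As $p+q\to\infty$, $\Sigma_{a,b}^{p,q}$ converges as a varifold to $a\Gamma^-+b\Gamma^+$. The convergence is smooth, with these multiplicities, away from $\partial\Gamma^\pm$.
\end{enumerate}
\end{theorem}

The case relevant to Theorem \ref{thm: volume} is $p=b=1$. There is then at most one exceptional orbit, so $\Sigma^{1,q}_{a,1}$ is a solid torus \emph{for every $a$ and $q$}. The case $a=b=1$ realizes the exteriors of all but finitely many torus knots; see Remark \ref{rmk: knots}.

The proof joins $a$ sheets near $\Gamma^-$ to $b$ sheets near $\Gamma^+$ along their common boundary torus, using half of a Karcher--Scherk saddle tower. Two observations make this possible. The first is that $G_{p,q}$ has long orbits, so that $B^4/G_{p,q}$ is thin in one direction, and a \emph{single} period of a very small tower closes up around that direction. This supplies the small parameter which gluing constructions usually obtain at the price of large topology. The second concerns balancing. Copies of $\Sigma_{2,2,1}$ are poor candidates for stacking, since this hypersurface is only weakly stable with its boundary held fixed. Its nearby strictly stable relatives do not meet $S^3$ orthogonally, and they all pull along $S^3$ in the same direction. But each pulls weakly, so arbitrarily many of them can be held in place by one sheet pulling in the opposite direction.

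Desingularization by Scherk towers goes back to Traizet \cite{Tr} and Kapouleas \cite{Kap}. Half towers were placed along the boundary of $B^3$ in \cite{CSW1}, and towers with parallel ends are glued along balanced graphs in \cite{CT}. T.~Wang \cite{W} used the groups $G_{p,q}$, with $p,q$ fixed, to produce closed minimal Seifert manifolds in $S^4$ by min-max methods. In our problem the group has to vary, because a fixed circle action does give a volume bound (Remark \ref{rmk: fixed}). The method is specific to $B^4$, and it does not decide the question in higher dimensional balls or for hypersurfaces diffeomorphic to $B^3$.

Section \ref{profile} finds the balanced pair $\Gamma^\pm$. Sections \ref{tower} and \ref{wings} treat the tower and the sheets attached to it, and Section \ref{main proof} proves the theorems.

\section{Notation and Conventions}\label{notation}

We write
\[ z_1=r\cos\varphi\, e^{i\theta_1},\qquad z_2=r\sin\varphi\, e^{i\theta_2},\qquad 0\leq\varphi\leq\pi/2, \]
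and let $B^4=\{r\leq1\}$ and $S^3=\partial B^4$. The volume of $\Sigma$ is $|\Sigma|$. We put $S^1=\R/2\pi\Z$ and fix a H\"older exponent $\alpha\in(0,1)$.

\begin{definition}
An \emph{embedded free boundary minimal hypersurface} is a smooth compact embedded minimal hypersurface $\Sigma\subset B^4$ with $\Sigma\cap S^3=\partial\Sigma$ which meets $S^3$ orthogonally. A set or function is \emph{symmetric} if it is invariant under $G_{p,q}$ and under $(z_1,z_2)\mapsto(\bar z_1,\bar z_2)$.
\end{definition}

\noindent\textbf{Radial graphs.}
The radial graph $\{e^{F(\omega)}\omega:\omega\in U\}$ of a function $F$ on a domain $U\subset S^3$ is minimal if and only if
\begin{equation}\label{eqn: radial}
A(\nabla F):\nabla^2F=3,\qquad\text{where}\quad A(\xi)=\mathrm{Id}-\frac{\xi\otimes\xi}{1+|\xi|^2}.
\end{equation}
Only derivatives of $F$ appear. So the difference of two solutions satisfies a linear elliptic equation with no zeroth order term, and on a compact domain it attains its extrema on the boundary. We call this the \emph{comparison principle}.

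\smallskip
\noindent\textbf{The orbit space.}
Points other than the origin have $G_{p,q}$-isotropy $\Z_p$ if $\varphi=0$, isotropy $\Z_q$ if $\varphi=\pi/2$, and trivial isotropy otherwise. Where $0<\varphi<\pi/2$, the orbit space has coordinates $r$, $\varphi$ and
\[ \chi=q\theta_1-p\theta_2\in S^1. \]
Its distance metric is $dr^2+r^2(d\varphi^2+\ell^2d\chi^2)$, where
\[ \ell(\varphi)=\Big(\frac{q^2}{\cos^2\varphi}+\frac{p^2}{\sin^2\varphi}\Big)^{-1/2}, \]
and the orbits have length $\pi r\sin(2\varphi)/\ell$. By \cite{HL}, invariant minimal hypersurfaces correspond to minimal surfaces for the orbital metric
\[ \frac{r^3\sin2\varphi}{\ell}\big((d\log r)^2+d\varphi^2+\ell^2d\chi^2\big). \]

\smallskip
\noindent\textbf{Rescaled coordinates.}
Given $t\in(0,\pi/2)$, put $\eps=\ell(t)$ and
\begin{equation}\label{eqn: coords}
x_1=-\frac{\log r}{\eps},\qquad x_2=\frac{\varphi-t}{\eps},\qquad x_3=\chi.
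\end{equation}
The ball corresponds to $\{x_1\geq0\}$, and complex conjugation becomes $x_3\mapsto-x_3$. Functions invariant under this reflection are called \emph{even}. Up to a constant factor, the orbital metric is
\begin{equation}\label{eqn: metric}
g_t=e^{-3\eps x_1}\,\frac{\ell(t)\sin2\varphi}{\ell(\varphi)\sin2t}\Big(dx_1^2+dx_2^2+\frac{\ell(\varphi)^2}{\ell(t)^2}dx_3^2\Big),\qquad\varphi=t+\eps x_2.
\end{equation}
We have $\eps\leq(p^2+q^2)^{-1/2}$, and the derivatives of $\log\ell$ are locally bounded independently of $p,q$. Hence, as $p+q\to\infty$, the coefficients of $g_t$ converge in $C^\infty_{loc}$, jointly in $(x,t)$, to those of the flat metric on $\R^2\times S^1$. Since $g_t$ is diagonal, a surface meets $\{x_1=0\}$ orthogonally for $g_t$ if and only if it does so for the flat metric.

\section{$O(2)\times O(2)$-invariant Minimal Hypersurfaces}\label{profile}

For $F=f(\varphi)$, write $f'=\cot\psi$, so that $\psi$ is the angle between the profile curve and the radial direction. Equation \eqref{eqn: radial} becomes
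\begin{equation}\label{eqn: psi}
\psi'=2\cot2\varphi\,\cot\psi-3.
\end{equation}
There is a smooth $O(2)\times O(2)$-invariant minimal hypersurface through the circle $\{r=1,\ \varphi=0\}$, whose profile curve leaves the axis orthogonally \cite{Al,FGM}. Near this circle it is the radial graph of a function $f$ with $\psi(0)=\pi/2$, and \eqref{eqn: psi} gives $\psi'(0)=-3/2$. Let $[0,\varphi_*)\subset[0,\pi/2)$ be the maximal interval on which $f$ exists. The next lemma is closely related to the phase plane analysis in \cite{Al,FGM}.

\begin{lemma}\label{lemma: profile}
We have $\pi/4<\varphi_*<\pi/2$ and $\psi'<0$ on $[0,\varphi_*)$. As $\varphi\nearrow\varphi_*$, the angle $\psi$ tends to $0$ and $f$ has a finite limit.
\end{lemma}

\begin{proof}
At a first zero of $\psi'$ we would have $0<\psi<\pi/2$ and $\psi''=-4\csc^2(2\varphi)\cot\psi<0$, which is impossible. So $\psi'<0$. For $\varphi\geq\pi/4$ we have $\psi'\leq-3$, and hence $\varphi_*\leq\pi/4+\pi/6<\pi/2$. By maximality, $\psi\to0$ at $\varphi_*$.

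If $\varphi_*<\pi/4$, then \eqref{eqn: psi} gives $\psi'\to+\infty$, a contradiction. Suppose $\varphi_*=\pi/4$, and put $s=\pi/4-\varphi$ and $y=\psi/s$. Since $\psi'\geq-3$, we have $0<y\leq3$. But as $s\searrow0$,
\[ s\frac{dy}{ds}=3-2\tan2s\,\cot\psi-y=3-\frac{4+o(1)}{y}-y\leq-\frac12, \]
which forces $y\to\infty$. Therefore $\varphi_*>\pi/4$.

Finally, $(\psi^2)'\to4\cot2\varphi_*<0$. So $f'=O((\varphi_*-\varphi)^{-1/2})$, which is integrable.
\end{proof}

At $\varphi_*$ the profile curve is radial for the first time. So the closure of the radial graph of $f-f(\varphi_*)$ is the solid torus $\Sigma_{2,2,1}$ of \cite{FGM}.

For $t$ in the interval $J=(\pi/2-\varphi_*,\varphi_*)$, let $\Gamma^-_t$ and $\Gamma^+_t$ be the radial graphs of
\begin{align*}
f^-_t&=f(\varphi)-f(t)&&\text{over }\{\varphi\leq t\},\\
f^+_t&=f(\pi/2-\varphi)-f(\pi/2-t)&&\text{over }\{\varphi\geq t\}.
\end{align*}
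These are minimal solid tori in $B^4$, both bounded by the torus $\{r=1,\ \varphi=t\}$. Put
\[ \psi_-(t)=\psi(t),\qquad\psi_+(t)=\psi(\pi/2-t),\qquad m_\pm(t)=\cot\psi_\pm(t). \]
In the coordinates \eqref{eqn: coords}, $\Gamma^\pm_t$ converges to $\{x_1=m_\pm(t)|x_2|,\ \pm x_2\geq0\}$ as $p+q\to\infty$. The divergence theorem, applied to the position vector, gives
\begin{equation}\label{eqn: volume}
|\Gamma_t^\pm|=\frac{2\pi^2}{3}\sin2t\,\cos\psi_\pm(t).
\end{equation}
The net force which $a\Gamma_t^-+b\Gamma_t^+$ exerts along $S^3$ is measured by
\[ \F(t)=b\sin\psi_+(t)-a\sin\psi_-(t). \]

\begin{lemma}\label{lemma: balance}
For any $a,b\geq1$, the function $\F$ has a unique zero $t_0\in J$, and $\F'(t_0)>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma: profile}, $\F'>0$ on $J$. At the left end of $J$, $\psi_+$ tends to $0$ and $\psi_-$ does not, so $\F$ is negative there. At the right end the roles are reversed and $\F$ is positive.
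\end{proof}

Until the proof of Theorem \ref{thm: volume}, we fix $a$, $b$, $t_0$ and a compact interval $I\subset J$ with $t_0$ in its interior. The hypersurfaces in Theorem \ref{thm: construct} are $\Gamma^\pm=\Gamma^\pm_{t_0}$.

\section{Properties of the Half Tower}\label{tower}

We recall the saddle towers of Karcher \cite{Kar}, which are built from the graphs of Jenkins and Serrin \cite{JS}. For the form used here, which allows parallel ends, see \cite{PT} and \cite[Section 2]{CT}.

Let $P$ be a convex polygon with $2k\geq4$ edges of length $\pi$, where consecutive edges may be collinear. Assume that $P$ is not a segment and, if $k\geq3$, that it is not a parallelogram with two sides of length $\pi$. Then there is a minimal graph over $P$, unique up to vertical translation, with boundary values $+\infty$ and $-\infty$ on alternate edges. Its conjugate surface is bounded by $2k$ curves lying alternately in the planes $x_3=0$ and $x_3=\pi$. Reflection in these planes extends it to a properly embedded minimal surface $\hat S\subset\R^2\times S^1$. This surface is conformally a sphere with $2k$ punctures, across which the Gauss map $\nu$ extends. Its ends converge exponentially to flat vertical half-cylinders, which point in the directions of the oriented edges of $P$.

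In this section $\psi_\pm$ and $m_\pm$ are evaluated at $t_0$.

\begin{lemma}\label{lemma: tower}
There is a properly embedded minimal surface $S\subset\{x_1\geq0\}\subset\R^2\times S^1$, invariant under $x_3\mapsto-x_3$, with the following properties.
\begin{enumerate}
\item $S$ is a closed disk with $a+b$ interior punctures. It meets $\{x_1=0\}$ exactly along $\partial S$, and does so orthogonally.
\item For large $R$, the set $S\cap\{|x_2|\geq R\}$ consists of $a$ graphs over $\{x_2\leq-R\}$ and $b$ graphs over $\{x_2\geq R\}$, of the form $x_1=h_j(x_2,x_3)$. On an end over $\{\pm x_2\geq R\}$, the function $h_j-m_\pm|x_2|$ converges exponentially to a constant, with all derivatives.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_\pm=(\cos\psi_\pm,\pm\sin\psi_\pm)$ and $e'_\pm=(-\cos\psi_\pm,\pm\sin\psi_\pm)$. Starting at the origin, take in order $a$ edges $\pi e_-$, then $b$ edges $\pi e_+$, then $b$ edges $\pi e_+'$, and finally $a$ edges $\pi e_-'$. Because $\F(t_0)=0$, these form a closed polygon $P$, which is a convex kite symmetric about the $x_1$-axis. It is a parallelogram only when $a=b$. In that case it is a rhombus, with sides of length $\pi$ only when $k=a+b=2$. So the tower $\hat S$ exists.

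Reflection in the $x_1$-axis exchanges the $+\infty$ and $-\infty$ edges. By uniqueness, the Jenkins--Serrin function can be taken odd in $x_2$. Its graph then contains the diagonal of $P$ along the $x_1$-axis. The conjugate of this segment lies in a plane of symmetry of $\hat S$ perpendicular to the $x_1$-axis, which we take to be $\{x_1=0\}$.

The conjugate curve and its image under $x_3\mapsto-x_3$ form a circle, which cuts the punctured sphere $\hat S$ into two punctured disks. Let $S$ be the one whose ends have directions $e_\pm$. The function $x_1$ is harmonic on $S$, vanishes on $\partial S$, and tends to $+\infty$ at the punctures. So it is positive in the interior of $S$, which proves (1). Since $\sin\psi_\pm>0$, the ends are graphs as in (2).
\end{proof}

A \emph{Jacobi field} is a solution of $\Delta\phi+|\nabla\nu|^2\phi=0$. The components $\nu_i$ of the unit normal are Jacobi fields, and $\nu_2$ satisfies the Neumann condition on $\partial S$. The next lemma is a known consequence of the conjugation argument of Montiel and Ros \cite{MR} and Cos\'in and Ros \cite{CR}. We include the proof.

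\begin{lemma}\label{lemma: kernel}
A bounded even Jacobi field on $S$ satisfying the Neumann condition is a multiple of $\nu_2$.
\end{lemma}

\begin{proof}
Extend the field $\phi$ to $\hat S$ by reflection in $\{x_1=0\}$. The Jacobi equation is conformally invariant and $\phi$ is bounded, so $\phi$ extends smoothly across the punctures. Let $D$ be the closed disk in the compactified surface which corresponds to the conjugate of the Jenkins--Serrin graph. Then $\nu_3$ vanishes on $\partial D$ and nowhere else in $D$. The functions $\phi,\nu_1,\nu_2$ are even, so they satisfy the Neumann condition on $\partial D$.

The $\R^3$-valued form $\nu*d\phi-\phi*d\nu$ is closed, so it equals $dY$ for some $Y:D\to\R^3$. Put $\phi^*=\langle Y,\nu\rangle$. Then
\begin{equation}\label{eqn: conjugate}
d\phi^*=*d\phi+\langle Y,d\nu\rangle.
\end{equation}
Applying $d*$, and using $\sum_i dY_i\wedge*d\nu_i=0$, shows that $\phi^*$ is a Jacobi field. The components $Y_1,Y_2$ are constant along $\partial D$, and we normalize them to vanish there. Then $\phi^*=0$ on $\partial D$. Since $\nu_3$ has no interior zeros, it is a first Dirichlet eigenfunction, so $\phi^*$ is a multiple of $\nu_3$. Adding a constant to $Y_3$, we may assume $\phi^*\equiv0$.

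The Gauss map is conformal, so $*d\nu=\kappa\,\nu\times d\nu$ for a fixed sign $\kappa$. It follows that $\nu\times dY=\kappa\phi\,d\nu$. Since $Y\perp\nu$, equation \eqref{eqn: conjugate} also gives
\[ d\nu\times Y=\langle\nu\times d\nu,Y\rangle\,\nu=\kappa\langle*d\nu,Y\rangle\,\nu=\kappa\,d\phi\,\nu. \]
These two identities show that $Z=\phi\nu-\kappa\,\nu\times Y$ is constant. Thus $\phi=\langle Z,\nu\rangle$. As $\phi$ is invariant under the reflections in $x_1$ and $x_3$, we have $Z_1=Z_3=0$.
\end{proof}

The following is the linearized form of force balancing.

\begin{lemma}\label{lemma: flux}
Let $\phi$ be a Jacobi field on $S$ satisfying the Neumann condition, and let $\tau\in\R$. Suppose that on each end over $\{\pm x_2\geq R\}$ we have $\phi=\nu_1v_j$, where $v_j-\tau m_\pm'(t_0)|x_2|$ converges to a constant in $C^1$. Then $\tau=0$.
\end{lemma}

\begin{proof}
Apply Green's formula to $\phi$ and $\nu_2$ on $S\cap\{|x_2|\leq L\}$, and let $L\to\infty$. There is no contribution from $\partial S$. On an end over $\{\pm x_2\geq R\}$, the outward conormal $n$ tends to $e_\pm$, the product $\nu_1\nu_2$ tends to $\mp\sin\psi_\pm\cos\psi_\pm$, and $\nabla\nu$ decays exponentially. Therefore
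\[ \nu_2\,\partial_n\phi-\phi\,\partial_n\nu_2\longrightarrow\mp\tau\,m_\pm'\sin^2\psi_\pm\cos\psi_\pm=\pm\tau\,(\sin\psi_\pm)'. \]
Integrating and summing over the ends gives $2\pi\tau\F'(t_0)=0$. Now use Lemma \ref{lemma: balance}.
\end{proof}

\section{The Wings}\label{wings}

We now solve a Dirichlet problem for the sheets which will replace the ends of $S$. For $g\in C^{2,\alpha}(S^1)$ with mean value $\bar g$, write $[g]=\|g-\bar g\|_{C^{2,\alpha}}$. Let $\mathcal C=[0,\infty)\times S^1$, with coordinates $(s,x_3)$, and let
\[ \mathcal E=\R\oplus e^{-s/2}C^{2,\alpha}(\mathcal C). \]
We begin with the flat limit.

\begin{lemma}\label{lemma: flat wing}
There is $\eta>0$ with the following property. For $t\in I$ and $[g]<2\eta$, the minimal surface equation on $\mathcal C$ has a solution $W^0_\pm(t,g)$ with boundary values $g$, such that $W^0_\pm(t,g)-m_\pm(t)s$ lies in $\mathcal E$ and depends smoothly on $(t,g)$. It is the only solution $W$ with these boundary values for which $W-m_\pm(t)s$ and its gradient are bounded.
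\end{lemma}

\begin{proof}
The linearization of the equation at the function $ms$ is $\partial_s^2+(1+m^2)\partial_3^2$. By separation of variables, this operator and restriction to the boundary define an isomorphism
\[ \mathcal E\to e^{-s/2}C^{0,\alpha}(\mathcal C)\times C^{2,\alpha}(S^1). \]
The implicit function theorem gives the solution for small $g$, and constants may be added freely.

The difference $v$ of two solutions in the stated class is bounded, vanishes on $\partial\mathcal C$, and solves a uniformly elliptic equation $\operatorname{div}(B\nabla v)=0$. Test this with $\beta^2v$, where $\beta$ decreases linearly from $1$ at $s=L$ to $0$ at $s=2L$. We obtain $\int_{s\leq L}|\nabla v|^2\leq C/L$, so $v=0$.
\end{proof}

Given $R>0$, consider the solid tori
\[ U_\pm=\{\omega\in S^3:\pm(\varphi-t)\geq\eps R\}. \]
In the coordinates \eqref{eqn: coords} they are $\{\pm x_2\geq R\}$, and on them we put $s=|x_2|-R$.

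\begin{lemma}\label{lemma: wing}
After decreasing $\eta$, the following holds for every $R>0$, provided $p+q$ is large in terms of $R$. Let $t\in I$, and let $g$ be even with $[g]\leq\eta$. Then \eqref{eqn: radial} has a unique solution $F$ on $U_\pm$ with $F=-\eps\,g(\chi)$ on $\partial U_\pm$. It is symmetric, and
\begin{equation}\label{eqn: wing bound}
|\nabla F|\leq C,\qquad|F-f_t^\pm|\leq C\eps\,(1+R+|\bar g|),
\end{equation}
with $C$ independent of $p$ and $q$. Write its radial graph as $x_1=W_\pm(t,g)(s,x_3)$, so that $W_\pm=-F/\eps$. Then the restriction of $W_\pm(t,g)$ to $\{s=1\}$ depends continuously on $(t,g)$ in $C^3(S^1)$, and
\begin{equation}\label{eqn: wing limit}
\sup_{t\in I,\ [g]\leq\eta}\|W_\pm(t,g)-W^0_\pm(t,g)\|_{C^3(\{s=1\})}\to0\qquad\text{as }p+q\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
We treat $U=U_-$; the other case follows by exchanging $z_1$ and $z_2$. Adding a constant, we may assume $\bar g=0$. Uniqueness follows from the comparison principle, and it implies symmetry.

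We seek $F$ in the form
\[ F=f(\varphi)-f(t-\eps R)-\eps w,\qquad w=g(\chi)\ \text{ on }\partial U. \]
Measure $w$ in the H\"older norms of the metric $\tilde g=\eps^{-2}g_{S^3}$ on $U$. In this metric $U$ has uniformly bounded geometry. On the flat torus $\partial U$, the angle $\chi$ is linear and $|\tilde\nabla\chi|=\ell(t)/\ell(t-\eps R)\leq2$. So the boundary data have $C^{2,\alpha}$ norm at most $C[g]$.

Subtracting the equations \eqref{eqn: radial} for $F$ and for $f$ gives
\[ A(\nabla F):\tilde\nabla^2w=\eps\,\langle\mathbf b,\tilde\nabla w\rangle, \]
where $\mathbf b$ depends smoothly on $\nabla f$, $\nabla^2f$ and $\tilde\nabla w$. Suppose $\|w\|_{C^{2,\alpha}}\leq1$. Then this is a uniformly elliptic linear equation whose coefficients are uniformly bounded in $C^{0,\alpha}$. The maximum principle gives $\sup|w|\leq\sup|g|$. The local interior and boundary Schauder estimates \cite[Chapter 6]{GT} then give
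\begin{equation}\label{eqn: schauder}
\|w\|_{C^{2,\alpha}}\leq C[g],
\end{equation}
with $C$ independent of $p$, $q$, $t$ and $R$. Choose $\eta$ so that $C\eta\leq1/2$.

Consider the set of $\lambda\in[0,1]$ for which the boundary data $\lambda g$ admit a solution with $\|w\|_{C^{2,\alpha}}\leq1$. It contains $0$, and it is closed by the Arzel\`a--Ascoli theorem. It is open by \eqref{eqn: schauder} and the implicit function theorem, because the linearization of \eqref{eqn: radial} has no zeroth order term and is therefore invertible. This proves existence and \eqref{eqn: wing bound}. Continuity in $(t,g)$ follows from uniqueness, \eqref{eqn: schauder} and interior estimates.

To prove \eqref{eqn: wing limit}, take sequences with $p_i+q_i\to\infty$, $t_i\in I$ and $[g_i]\leq\eta$. After passing to a subsequence, $t_i\to t$ and $g_i\to g$ in $C^2$, with $[g]\leq\eta$. We have
\[ W_-(t_i,g_i)=\frac{f(t_i-\eps_iR)-f(t_i-\eps_iR-\eps_is)}{\eps_i}+w_i, \]
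and the first term tends to $m_-(t)s$. By \eqref{eqn: schauder}, a further subsequence converges in $C^2_{loc}(\mathcal C)$, and smoothly where $s>0$. Since the metrics \eqref{eqn: metric} become flat, the limit $W$ solves the minimal surface equation. Its boundary values are $g$, and $W-m_-(t)s$ is bounded together with its gradient. By Lemma \ref{lemma: flat wing}, $W=W^0_-(t,g)$. The same compactness argument shows that $W^0_-(t_i,g_i)$ has this limit too, and \eqref{eqn: wing limit} follows.
\end{proof}

\section{Proofs of Theorems \ref{thm: volume} and \ref{thm: construct}}\label{main proof}

Fix $R$ so large that Lemma \ref{lemma: tower}(2) holds with $R-1$ in place of $R$, and that the restriction $g_j$ of each $h_j$ to $\{|x_2|=R\}$ satisfies $[g_j]<\eta/2$. Let
\[ S_0=S\cap\{|x_2|\leq R+1\}. \]
This compact surface is bounded by $\partial S$ and by $a+b$ outer circles. Next to each outer circle is a \emph{collar} $\{R\leq|x_2|\leq R+1\}$, on which $0\leq s\leq1$.

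Choose a smooth vector field $\xi$ along $S_0$, equivariant under $x_3\mapsto-x_3$, such that $\langle\xi,\nu\rangle>0$, $\xi=\nu$ near $\partial S$, and $\xi=\pm\partial_1$ on each collar. For small even $u\in C^{2,\alpha}(S_0)$, the surface
\[ S_u=\{x+u(x)\xi(x):x\in S_0\} \]
is embedded in $\{x_1\geq0\}$, and it meets $\{x_1=0\}$ exactly along the image of $\partial S$. On the $j$th collar it is the graph of $h_j^u=h_j\pm u$. Let $\nu^u$ be its unit normal in the flat metric. Put $\zeta=\nu_2/\langle\xi,\nu\rangle$. We write $W_j$ and $W_j^0$ for the operators of Section \ref{wings}, with the sign belonging to the $j$th end.

For $(u,t)$ near $(0,t_0)$, define $\Phi(u,t)$ to be
\begin{equation}\label{eqn: Phi}
\Big(H_{g_t}(S_u),\ \ \nu^u_1|_{\partial S},\ \ \Big(\big(h_j^u-W_j(t,h_j^u|_{s=0})\big)\big|_{s=1}\Big)_{j},\ \ \int_{S_0}u\zeta\Big),
\end{equation}
where $H_{g_t}$ is the mean curvature in the metric \eqref{eqn: metric}. This is a map from a neighborhood of $(0,t_0)$ in $C^{2,\alpha}(S_0)\times\R$ to
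\[ \mathcal Y=C^{0,\alpha}(S_0)\times C^{1,\alpha}(\partial S)\times C^{2,\alpha}(S^1)^{a+b}\times\R, \]
where all the spaces consist of even functions. Let $\Phi^0$ be the map obtained by replacing $g_t$ with the flat metric and $W_j$ with $W_j^0$. It is smooth and independent of $p,q$. The uniqueness in Lemma \ref{lemma: flat wing} gives $h_j=W^0_j(t_0,g_j)$, so $\Phi^0(0,t_0)=0$.

\begin{lemma}\label{lemma: iso}
The derivative $D\Phi^0(0,t_0)$ is an isomorphism.
\end{lemma}

\begin{proof}
Put $\phi=u\langle\xi,\nu\rangle$. Up to signs, the first two components linearize to the Jacobi operator applied to $\phi$ and the conormal derivative of $\phi$ along $\partial S$. The third linearizes to the restriction of $u$ to the outer circles, plus terms coming from $W_j^0$. These terms are compact, by interior regularity. There is one additional real unknown and one additional real equation. So $D\Phi^0(0,t_0)$ is Fredholm of index zero.

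Let $(u,\tau)$ be in its kernel. On the $j$th collar, write $\dot h_j=\pm u$ for the variation of $h_j$, so that $\phi=\nu_1\dot h_j$. Let $v_j$ be the derivative of $W_j^0$ at $(t_0,g_j)$ in the direction $(\tau,\dot h_j|_{s=0})$. Both $\dot h_j$ and $v_j$ solve the linearization of the minimal surface equation at $h_j$, which has no zeroth order term. They agree at $s=0$ by definition, and at $s=1$ by the third component of \eqref{eqn: Phi}. Hence they agree on the collar.

It follows that $\phi$ extends, by $\nu_1v_j$ on the $j$th end, to an even Jacobi field on all of $S$ satisfying the Neumann condition. By Lemma \ref{lemma: flat wing}, $v_j-\tau m_\pm'(t_0)s\in\mathcal E$. Lemma \ref{lemma: flux} now gives $\tau=0$. So $\phi$ is bounded, and Lemma \ref{lemma: kernel} shows that $u$ is a multiple of $\zeta$. The last component of \eqref{eqn: Phi} forces $u=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm: construct}}]
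We first find a zero of $\Phi$. Let $\Psi$ be the map obtained from $\Phi$ by replacing $W_j$ with $W^0_j$, while keeping the metric $g_t$. By the discussion after \eqref{eqn: metric}, $\Psi\to\Phi^0$ in $C^1$ on a fixed neighborhood of $(0,t_0)$ as $p+q\to\infty$. By Lemma \ref{lemma: iso} and the inverse function theorem, there is a fixed closed ball $\mathcal B\subset\mathcal Y$ about $0$ on which, for $p+q$ large, $\Psi$ has a uniformly Lipschitz local inverse. Moreover, $\Psi^{-1}(0)\to(0,t_0)$.

The only nonzero components of $K=\Psi-\Phi$ are the restrictions of $W_j-W_j^0$ to $\{s=1\}$. By Lemma \ref{lemma: wing}, $K$ is continuous and tends to zero uniformly in $C^3$. So for $p+q$ large, $K\circ\Psi^{-1}$ maps $\mathcal B$ continuously into a compact subset of $\mathcal B$. Schauder's theorem gives a fixed point $y$. Then $(u,t)=\Psi^{-1}(y)$ satisfies $\Phi(u,t)=0$. Since $y\to0$, we also have $(u,t)\to(0,t_0)$ as $p+q\to\infty$.

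Next we assemble the hypersurface. Using the coordinates \eqref{eqn: coords} for this value of $t$, lift $S_u$ to a symmetric hypersurface in $B^4$. By the first two components of \eqref{eqn: Phi}, it is minimal and meets $S^3$ orthogonally, and by elliptic regularity it is smooth up to $S^3$. Let $F_j$ be the solution from Lemma \ref{lemma: wing} with data $h_j^u|_{s=0}$, and call its radial graph the $j$th \emph{wing}. Over the $j$th collar, $F_j$ and $-\eps h_j^u$ are solutions of \eqref{eqn: radial}. They have the same boundary values, by the third component of \eqref{eqn: Phi}, so they coincide. The union $\Sigma=\Sigma^{p,q}_{a,b}$ of the lift of $S_u$ and the wings is therefore a smooth compact minimal hypersurface.

We check that $\Sigma$ is embedded and lies in $B^4$. Its part over $\{|\varphi-t|\leq\eps R\}$ is contained in the lift of $S_u$, which is embedded. Its part over $U_-$ consists of $a$ radial graphs, and its part over $U_+$ consists of $b$ radial graphs. On either side the boundary values of these graphs are strictly ordered, because $S_u$ is embedded. By the comparison principle the graphs are disjoint. Equation \eqref{eqn: radial} shows that $F_j$ has no interior maximum, and $F_j<0$ on $\partial U_\pm$. So the wings lie in the open ball, and $\Sigma$ is an embedded free boundary minimal hypersurface.

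The orbit space of $\Sigma$ is obtained from $S\cap\{|x_2|\leq R\}$, a disk with $a+b$ holes, by filling each hole with a copy of the disk $U_\pm/G_{p,q}$. So it is a disk. The action is free except possibly on the core circles of the wings. The isotropy there is $\Z_p$ for the $a$ wings over $U_-$ and $\Z_q$ for the $b$ wings over $U_+$. This proves (1).

By \eqref{eqn: wing bound} and interior estimates for \eqref{eqn: radial}, each $F_j$ converges to $f^\pm_{t_0}$ smoothly away from $\{\varphi=t_0\}$, with uniformly bounded gradient. So each wing converges to $\Gamma^\pm$ as a varifold. The surface $S_u$ has area $O(\eps^2)$ in the distance metric, and the orbits have length $O(1/\eps)$. Its lift therefore has volume $O(\eps)$, and it converges to $\partial\Gamma^\pm$ in the Hausdorff sense. This proves (2).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm: volume}}]
Take $p=b=1$, and let $a$ be arbitrary. Remove from $\Sigma^{1,q}_{a,1}$ the interior of its single wing over $U_+$. The action on what remains is free, because $p=1$, and the orbit space is an annulus. So the remainder is a trivial circle bundle over an annulus, that is, $T^2\times[0,1]$. The removed wing is a solid torus, attached along one boundary component. Hence $\Sigma^{1,q}_{a,1}$ is diffeomorphic to $B^2\times S^1$.

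Let $t_a$ be the zero of $\F$ for the pair $(a,1)$. Then $\sin\psi(t_a)\leq1/a$, so $t_a\to\varphi_*$ by Lemma \ref{lemma: profile}. Consequently $\Gamma^-_{t_a}\to\Sigma_{2,2,1}$ as varifolds. By \eqref{eqn: volume},
\[ |\Gamma^-_{t_a}|\to\frac{2\pi^2}{3}\sin2\varphi_*>0\qquad\text{and}\qquad|\Gamma^+_{t_a}|\leq\frac{2\pi^2}{3}. \]
By Theorem \ref{thm: construct}(2), we may choose $q_a$ so large that $\Sigma_a=\Sigma^{1,q_a}_{a,1}$ is within distance $1$ of $a\Gamma^-_{t_a}+\Gamma^+_{t_a}$ in the bounded Lipschitz metric on varifolds. Then $\frac1a\Sigma_a\to\Sigma_{2,2,1}$, and
\[ \lim_{a\to\infty}\frac{|\Sigma_a|}{a}=\frac{2\pi^2}{3}\sin2\varphi_*>0. \qedhere \]
\end{proof}

\begin{remark}\label{rmk: knots}
When $a=b=1$, the two ends of $S$ face the same complementary region in the direction $\partial_1$. So for one orientation of $\Sigma^{p,q}_{1,1}$, radial projection maps both wings to $S^3$ preserving orientation. It follows that $\Sigma^{p,q}_{1,1}$ has the same base and Seifert invariants as the exterior of a regular $G_{p,q}$-orbit in $S^3$. It is therefore diffeomorphic to the exterior of the $(p,q)$ torus knot.
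\end{remark}

\begin{remark}\label{rmk: fixed}
For a fixed circle action the argument of Fraser and Li still applies. Let $\Sigma\subset B^4$ be a $G_{p,q}$-invariant embedded free boundary minimal hypersurface whose orbit space has genus $g$ and $k$ boundary components. Its first Steklov eigenvalue is at least $1/2$ \cite{FL}. By \cite{Ga}, the orbit space has a proper conformal map to the unit disk of degree at most $g+k$. As in \cite{FS}, we may compose with a M\"obius transformation so that the components of this map have mean zero on $\partial\Sigma$, and use them as test functions. The orbits have length at most $2\pi\max(p,q)$, and $|\partial\Sigma|=3|\Sigma|$. This gives
\[ |\Sigma|\leq\frac{8\pi^2}{3}\max(p,q)\,(g+k). \]
In particular, the weights $q_a$ in the proof of Theorem \ref{thm: volume} must tend to infinity.
\end{remark}

\end{document}
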